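\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sn}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\So}{\mathcal{S}_o^n}
\newcommand{\Cpq}{\widetilde{C}_{p,q}}

\begin{document}
\title[The $L_p$ dual Minkowski problem]
{A short proof of uniqueness and continuity for the $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhou \cite{WZ} proved that, for $q<p$, a convex body with the origin in its interior is determined by its $L_p$ dual curvature measure. We deduce this theorem in a few lines from the definition of the measure, by integrating one test function against the difference of two such measures. All exponents $q<p$ are treated together, and no Brunn--Minkowski inequality, variational formula or equality case is needed. The same computation gives the continuity of the solution for all $q<p$, including the ranges $q<p<0$ and $0\le q<p<1$ that are not covered in \cite{WZ}.
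\end{abstract}

\section{Introduction}

Throughout, $n\ge2$. We write $\Ko$ for the class of compact convex sets in $\mathbb{R}^n$ having the origin as an interior point, and $\So$ for the class of star bodies with a positive continuous radial function. The unit ball is $B$ and its boundary is $\Sn$.

A Minkowski problem asks which measures on $\Sn$ arise from convex bodies by a given construction, and whether the measure determines the body. The classical problem concerns the surface area measure (see \cite{Schneider}). Lutwak \cite{Lutwak} posed its $L_p$ version, and Huang, Lutwak, Yang and Zhang \cite{HLYZ} posed its counterpart in the dual Brunn--Minkowski theory.

Lutwak, Yang and Zhang \cite{LYZ} placed these problems in one family. For $p,q\in\mathbb{R}$, $K\in\Ko$ and $Q\in\So$, their $L_p$ dual curvature measure is given on Borel sets $\eta\subseteq\Sn$ by
\begin{align}\label{def}
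\Cpq(K,Q,\eta)=\frac1n\int_{\alpha_K^{-1}(\eta)}h_K(\alpha_K(u))^{-p}\rho_K^q(u)\rho_Q^{n-q}(u)\,du.
\end{align}
Here $h_K$, $\rho_K$ and $\alpha_K$ are the support function, the radial function and the radial Gauss map of $K$.

\vskip 0.2cm
\noindent{\bf The $L_p$ dual Minkowski problem} \cite{LYZ}:
\emph{Fix $p,q\in\mathbb{R}$ and $Q\in\So$. Which finite Borel measures on $\Sn$ have the form $\Cpq(K,Q,\cdot)$ with $K\in\Ko$, and when is $K$ unique?}
\vskip 0.2cm

Taking $q=n$ gives the $L_p$ Minkowski problem. With $Q=B$, the choices $p=0$ and $q=0$ give the dual Minkowski problem and the $L_p$ Aleksandrov problem, respectively. Existence results can be found in \cite{HZ,BF}. Uniqueness may fail when $p<q$ \cite{LLL}. For $q<p$, it was proved by Zhao \cite{Zhao} when $p=0$ and $Q=B$, by Huang and Zhao \cite{HZ} for smooth solutions, and by Lutwak, Yang and Zhang for polytopes:

\begin{theoremalph}[\cite{LYZ}]
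For $q<p$ and $Q\in\So$, two polytopes in $\Ko$ with the same measure $\Cpq(\cdot,Q,\cdot)$ coincide.
\end{theoremalph}

Wang and Zhou removed the restriction to polytopes. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[\cite{WZ}]\label{unique}
Suppose that $q<p$, $Q\in\So$ and $K,L\in\Ko$. Then $\Cpq(K,Q,\cdot)=\Cpq(L,Q,\cdot)$ implies $K=L$.
\end{thm}

The proof in \cite{WZ} establishes Brunn--Minkowski type inequalities for Wulff shapes, differentiates them with the variational formula of \cite{LYZ}, and uses the equality cases of the resulting Minkowski type inequalities. This is done separately for $pq\ne0$, $p=0$ and $q=0$. Xi and Zhang \cite{XZ} also proved the $L_p$ Brunn--Minkowski inequality for dual quermassintegrals with $p\ge q$; see the accounts in \cite{CTW,BLY}. The Brunn--Minkowski route to uniqueness has recently been carried over to centro-sectional measures \cite{BLY}. In another direction, Jian and Tu \cite{JT} study generalized solutions of the problem through a strong maximum principle for Monge--Amp\`ere equations.

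We use none of these tools. We integrate $(h_L^p-h_K^p)/p$, or $\log(h_L/h_K)$ when $p=0$, against the difference of the two measures. By \eqref{def}, the result is at least the integral of a function that is positive wherever $\rho_K\neq\rho_L$ and zero elsewhere. Lemma \ref{monotone} and the short paragraph after it are the entire proof.

The two ingredients have precedents. The geometric one is the inequality $h_L(v)\ge(u\cdot v)\rho_L(u)$. It is the constraint in the optimal transport treatment of Aleksandrov's problem ($p=q=0$) by Oliker \cite{Oliker} and Bertrand \cite{Bertrand}, and it also underlies \cite[Lemma 3.1]{WZ}. The analytic one is to test two equations so that their sum has a sign. This is modelled on the uniqueness proofs of Brezis and Oswald \cite{BO} and D\'{\i}az and Sa\'a \cite{DS} for sublinear elliptic equations. What is added here is the observation that, with the test function above, the factor $u\cdot v$ cancels for every $p$. We have not found the resulting inequality \eqref{main} in the literature.

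That inequality also yields the continuity of the solution.

\begin{thm}\label{cont}
Suppose that $q<p$, $Q\in\So$ and $K_0,K_1,K_2,\ldots\in\Ko$. If $\Cpq(K_i,Q,\cdot)\to\Cpq(K_0,Q,\cdot)$ weakly, then $K_i\to K_0$ in the Hausdorff metric.
\end{thm}

Wang and Zhou \cite[Theorems 1.2 and 1.3]{WZ} proved this when $q<0\le p$, and when $p\ge1$ and $0\le q<p$. Earlier cases are due to Zhu \cite{Zhu} and to Wang, Fang and Zhou \cite{WFZ}. Theorem \ref{cont} includes the remaining ranges $q<p<0$ and $0\le q<p<1$.

\section{Preliminaries}

The facts in this section are standard; see \cite{Schneider,HLYZ,LYZ}. For $K\in\Ko$ and $u,v\in\Sn$,
\[
h_K(v)=\max\{x\cdot v:x\in K\},\qquad \rho_K(u)=\max\{\lambda\ge0:\lambda u\in K\}.
\]
Both functions are positive and continuous, and each determines $K$. Since $\rho_K(u)u\in K$,
\begin{align}\label{support}
h_K(v)\ge(u\cdot v)\rho_K(u)\qquad\text{for all }u,v\in\Sn.
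\end{align}
For almost every $u$ with respect to spherical Lebesgue measure $du$, the body $K$ has exactly one outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. The map $\alpha_K$ is measurable, and by its definition
\begin{align}\label{normal}
h_K(\alpha_K(u))=(u\cdot\alpha_K(u))\rho_K(u).
\end{align}
In particular, $0<u\cdot\alpha_K(u)\le1$.

In \cite{LYZ,WZ} the domain of integration in \eqref{def} is written as the reverse radial Gauss image of $\eta$, which differs from $\alpha_K^{-1}(\eta)$ by a null set. When $p$, $q$ and $Q$ are fixed, we abbreviate $\mu_K=\Cpq(K,Q,\cdot)$. Definition \eqref{def} says that, for bounded Borel functions $f$,
\begin{align}\label{integral}
\int_{\Sn}f\,d\mu_K=\frac1n\int_{\Sn}\frac{f(\alpha_K(u))}{h_K(\alpha_K(u))^{p}}\,\rho_K^q(u)\rho_Q^{n-q}(u)\,du.
\end{align}

For $t>0$ put $\varphi(t)=t^p/p$ if $p\ne0$, and $\varphi(t)=\log t$ if $p=0$. For every real $p$ we have $\varphi'(t)=t^{p-1}$. Hence $\varphi$ is strictly increasing, and
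\begin{align}\label{scale}
\varphi(cb)-\varphi(ca)=c^p\big(\varphi(b)-\varphi(a)\big),\qquad a,b,c>0.
\end{align}

In Section \ref{secC} only, we also use Blaschke's selection theorem in the following form. If $0<a\le b$ and $aB\subseteq K_i\subseteq bB$ for a sequence $K_i\in\Ko$, then a subsequence converges in the Hausdorff metric to some $L\in\Ko$. Along it, $h_{K_i}\to h_L$ and $\rho_{K_i}\to\rho_L$ uniformly.

\section{Uniqueness}

We begin with an inequality that holds for all exponents.

\begin{lem}\label{monotone}
For $p,q\in\mathbb{R}$, $Q\in\So$ and $K,L\in\Ko$,
\begin{multline}\label{main}
\int_{\Sn}\big(\varphi(h_L)-\varphi(h_K)\big)\,d(\mu_K-\mu_L)\\
\ge\frac1n\int_{\Sn}\big(\varphi(\rho_L)-\varphi(\rho_K)\big)\big(\rho_K^{q-p}-\rho_L^{q-p}\big)\rho_Q^{n-q}\,du.
\end{multline}
\end{lem}

\begin{proof}
Let $v=\alpha_K(u)$ and $c=u\cdot v>0$. By \eqref{normal} and \eqref{support}, we have $h_K(v)=c\rho_K(u)$ and $h_L(v)\ge c\rho_L(u)$. Since $\varphi$ is increasing, \eqref{scale} gives
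\begin{align}\label{point}
\frac{\varphi(h_L(v))-\varphi(h_K(v))}{h_K(v)^p}\ge\frac{\varphi(\rho_L(u))-\varphi(\rho_K(u))}{\rho_K(u)^p}.
\end{align}
Multiply by $\frac1n\rho_K^q(u)\rho_Q^{n-q}(u)$ and integrate. By \eqref{integral},
\begin{align}\label{half}
\int_{\Sn}\big(\varphi(h_L)-\varphi(h_K)\big)\,d\mu_K
\ge\frac1n\int_{\Sn}\big(\varphi(\rho_L)-\varphi(\rho_K)\big)\rho_K^{q-p}\rho_Q^{n-q}\,du.
\end{align}
Adding the same inequality with $K$ and $L$ interchanged gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
If $\mu_K=\mu_L$, the left side of \eqref{main} is zero. The function $\varphi$ is strictly increasing and, because $q<p$, the function $t^{q-p}$ is strictly decreasing. So the continuous integrand on the right is positive where $\rho_K\ne\rho_L$ and zero elsewhere. Its integral is at most zero, so $\rho_K=\rho_L$, that is, $K=L$.
\end{proof}

The following remarks are not needed elsewhere.

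\begin{remark}
For $q<p$ the proof also gives a comparison principle: \emph{if $\mu_K\le\mu_L$, then $L\subseteq K$.} Indeed, \eqref{point} holds with $v=\alpha_K(u)$, and interchanging $K$ and $L$ gives
\[
\frac{\varphi(h_L(v))-\varphi(h_K(v))}{h_L(v)^p}\le\frac{\varphi(\rho_L(u))-\varphi(\rho_K(u))}{\rho_L(u)^p},\qquad v=\alpha_L(u).
\]
Take positive parts in both inequalities before integrating. This yields \eqref{main} with both differences of values of $\varphi$ replaced by their positive parts. The left side is then at most zero, which forces $\rho_L\le\rho_K$.
\end{remark}

\begin{remark}
For $p=q$ the measure is invariant under dilations of $K$, so Theorem \ref{unique} fails. The argument still shows that dilations are the only obstruction, a fact that goes back to Aleksandrov \cite{Aleksandrov} when $p=q=0$ and $Q=B$. If $\mu_K=\mu_L$, both sides of \eqref{main} vanish, so equality holds in \eqref{point} almost everywhere. This means that $\alpha_K=\alpha_L$ almost everywhere. The logarithm of the Minkowski functional of $K$ is locally Lipschitz on $\mathbb{R}^n\setminus\{0\}$, and its gradient at almost every $x$ is $v/(x\cdot v)$ with $v=\alpha_K(x/|x|)$. The same holds for $L$. The two logarithms therefore differ by a constant, and $K$ and $L$ are dilates.
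\end{remark}

\section{Continuity}\label{secC}

As in \cite{WZ}, we first bound the bodies from both sides and then identify their limit. For $w\in\Sn$ and $0<\delta<1$, let $\omega_\delta(w)=\{v\in\Sn:v\cdot w>\delta\}$. Estimates on such caps are also used in \cite{Zhao,WZ}. The ones below do not depend on the signs of $p$ and $q$.

\begin{lem}\label{bounds}
Let $p,q\in\mathbb{R}$, $Q\in\So$ and $K\in\Ko$. Put $r=\min h_K$ and $R=\max\rho_K$, and choose $w\in\Sn$ with $\rho_K(w)=R$. There are constants $c_1,c_2>0$, depending only on $n,p,q,Q$, such that
\begin{enumerate}
\item[(i)] $\mu_K(\Sn)\ge c_1r^{q-p}$;
\item[(ii)] $\mu_K(\omega_\delta(w))\le c_2\,\delta^{-|p|-|q|}R^{q-p}$ for $0<\delta<1$;
\item[(iii)] $\mu_K(\omega_{r/(2R)}(z))>0$ for every $z\in\Sn$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H(u)=h_K(\alpha_K(u))$. By \eqref{normal}, $r\le H(u)\le\rho_K(u)\le R$ for almost every $u$.

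(i) Choose $e\in\Sn$ with $h_K(e)=r$. If $u\in\omega_{1/2}(e)$, then $\rho_K(u)\le2r$ by \eqref{support}. So $H(u)$ and $\rho_K(u)$ both lie in $[r,2r]$, and
\[
H(u)^{-p}\rho_K(u)^q\ge2^{-|p|-|q|}r^{q-p}.
\]
Insert this in \eqref{def}. The function $\rho_Q^{n-q}$ has a positive minimum, and the spherical measure of $\omega_{1/2}(e)$ depends only on $n$.

(ii) If $\alpha_K(u)\in\omega_\delta(w)$, then $H(u)\ge\delta R$ by \eqref{support}. So $H(u)$ and $\rho_K(u)$ both lie in $[\delta R,R]$, and
\[
H(u)^{-p}\rho_K(u)^q\le\delta^{-|p|-|q|}R^{q-p}.
\]
By \eqref{def} we may take $c_2=\frac1n\int_{\Sn}\rho_Q^{n-q}\,du$.

(iii) By \eqref{normal}, $u\cdot\alpha_K(u)\ge r/R$. Hence $z\cdot\alpha_K(u)>r/(2R)$ for almost every $u$ with $|u-z|<r/(2R)$. These $u$ form a set of positive measure, and the integrand in \eqref{def} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Write $\mu_i=\mu_{K_i}$, and let $r_i,R_i,w_i$ be associated with $K_i$ as in Lemma \ref{bounds}, so that $r_iB\subseteq K_i\subseteq R_iB$. The total masses $\mu_i(\Sn)$ converge and so are bounded. Since $q<p$, part (i) gives $\inf_i r_i>0$.

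Suppose that $R_i\to\infty$ along a subsequence. We may assume that $w_i\to z$. Put $\delta=r_0/(2R_0)$. The cap $\omega_\delta(z)$ is open and lies in $\omega_{\delta/2}(w_i)$ for large $i$. Part (iii), weak convergence and part (ii) give
\[
0<\mu_0(\omega_\delta(z))\le\liminf_{i\to\infty}\mu_i(\omega_\delta(z))
\le c_2(\delta/2)^{-|p|-|q|}\lim_{i\to\infty}R_i^{q-p}=0,
\]
which is absurd. Hence $\sup_iR_i<\infty$.

By Blaschke's theorem, it remains to show that if a subsequence of $\{K_i\}$ converges to $L\in\Ko$, then $L=K_0$. Apply \eqref{main} to the pair $K_0,K_i$ along this subsequence. The functions $\varphi(h_{K_i})-\varphi(h_{K_0})$ converge uniformly, while the signed measures $\mu_0-\mu_i$ have bounded total variation and tend weakly to zero. So the left side tends to zero. Since $\rho_{K_i}\to\rho_L$ uniformly, we obtain
\[
\int_{\Sn}\big(\varphi(\rho_L)-\varphi(\rho_{K_0})\big)\big(\rho_{K_0}^{q-p}-\rho_L^{q-p}\big)\rho_Q^{n-q}\,du\le0.
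\]
As in the proof of Theorem \ref{unique}, this forces $L=K_0$.
\end{proof}

\begin{remark}
The exponents may vary too, as they do in \cite[Section 4]{WZ}. Suppose that $(p_i,q_i)\to(p,q)$ with $q<p$, and that $\widetilde{C}_{p_i,q_i}(K_i,Q,\cdot)\to\Cpq(K_0,Q,\cdot)$ weakly. The constants in Lemma \ref{bounds} can be chosen uniformly for bounded exponents, and $p_i-q_i\ge(p-q)/2$ for large $i$. The first two paragraphs of the last proof therefore still give $\inf_i r_i>0$ and $\sup_iR_i<\infty$. With these bounds, replacing $(p_i,q_i)$ by $(p,q)$ changes the integrand in \eqref{def} for $K_i$ by an amount that tends uniformly to zero. Thus $\Cpq(K_i,Q,\cdot)\to\Cpq(K_0,Q,\cdot)$ weakly, and $K_i\to K_0$ by Theorem \ref{cont}.
\end{remark}

\end{document}
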